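# Buffered Fully-Persistent External-Memory Search Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic fully-persistent external-memory search tree with the amortized I/O bounds of the non-persistent $B^\varepsilon$-tree. For every $0<\varepsilon<1$, an update to a version of size $N_v$ costs $O\big(\frac{1}{\varepsilon B^{1-\varepsilon}}\log_B N_v\big)$ I/Os, and a query reporting $K$ values costs $O\big(\frac1\varepsilon\log_B N_v+K/B\big)$ I/Os. Any past version can be selected for further updates in worst-case $O(1)$ I/Os. The space is linear in the number of updates, and internal memory $M\ge 2B$ suffices. Brodal, Rysgaard and Svenning [ESA 2025] obtained these bounds for partial persistence and left the fully-persistent case open. The best previous fully-persistent bound was $O(\log_B N_v)$ I/Os per update [STOC 2023].

## 1 Introduction

The B-tree [4] maintains an ordered set in external memory with a logarithmic number of I/Os per operation. The $B^\varepsilon$-tree [8] moves updates down the tree in batches. For constant $\varepsilon$, this makes updates a factor $\Theta(B^{1-\varepsilon})$ cheaper and keeps the asymptotic query cost.

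A *partially-persistent* structure allows queries on all earlier versions. A *fully-persistent* structure also allows updates to them, so that the versions form a tree [14]. Brodal, Rysgaard and Svenning matched the B-tree bounds with full persistence [9], and the $B^\varepsilon$-tree bounds with partial persistence [10]. They asked whether buffering can be combined with full persistence while keeping cloning efficient. We show that it can, with no loss in their amortized bounds, space, or range of parameters.

### 1.1 The External-Memory Model

We use the model of Aggarwal and Vitter [1], with blocks of $B\ge2$ words, an internal memory of $M\ge 2B$ words, and $O(1)$ registers. Values are only compared and copied. Let $N$ be the total number of updates. A word can hold a version identifier or a block offset, so it has $\Omega(\log(N+B))$ bits. We read $\log_B n$ as $\max\{1,\log_B n\}$.

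Our procedures use $cB$ words of internal memory for an absolute constant $c$. To run them with $M=2B$, use logical blocks of size $\max\{2,\lfloor B/c\rfloor\}$ and reserve one physical block for transfers. Scanning, merging two sorted lists, and selection take $O(1+k/B)$ I/Os on $k$ records. Sorting takes $O(1+\frac kB\log(2+\frac kB))$ I/Os.

### 1.2 Interface of a Fully-Persistent Search Tree

Version $v$ is a set $\mathcal S_v$ of $N_v$ values. Initially the only version is the empty version $0$, and it is *current*.

- **Insert$(x)$, Delete$(x)$** create a child of the current version with $x$ added or removed, make it current, and return its identifier.
- **Search$(v,x)$** returns the smallest value $y\ge x$ in $\mathcal S_v$.
- **Range$(v,x,y)$** reports $\mathcal S_v\cap[x,y]$ in increasing order.
- **Checkout$(v)$** makes $v$ current.

Without Checkout this is the interface of [10]. Cloning a version amounts to copying its identifier and later checking it out.

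### 1.3 Previous Work

| | Range query | Update |
|---|---|---|
| **Ephemeral** | | |
| B-tree [4] | $\log_B N_v+K/B$ | $\log_B N_v$ |
| $B^\varepsilon$-tree [8] | $\frac1\varepsilon\log_B N_v+K/B$ am. | $\frac{1}{\varepsilon B^{1-\varepsilon}}\log_B N_v$ am. |
| **Partially persistent** | | |
| [3, 5] | $\log_B N_v+K/B$ | $\log_B N_v$ |
| [10] | $\frac1\varepsilon\log_B N_v+K/B$ am. | $\frac{1}{\varepsilon B^{1-\varepsilon}}\log_B N_v$ am. |
| **Fully persistent** | | |
| [11] | $\log_B N_v+K/B$ | $\log_B N_v+\log_2B$ am. |
| [9] | $\log_B N_v+K/B$ | $\log_B N_v$ am. |
| *Theorem 1* | $\frac1\varepsilon\log_B N_v+K/B$ am. | $\frac{1}{\varepsilon B^{1-\varepsilon}}\log_B N_v$ am. |

*Table 1. Asymptotic I/O bounds in linear space; "am." means amortized. The last row charges $O(1)$ I/Os per Checkout.*

Buffering goes back to Arge [2]. Worst-case buffered bounds, under conditions on $M$, are known for ephemeral [13] and partially-persistent [10] trees.

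Byde and Twigg [12] state $B^\varepsilon$-type bounds for versioned dictionaries. They assume that the version tree fits in internal memory, and their $N_v$ counts every key ever written in an ancestor of $v$. Twigg [19] later treated the partially-persistent cache-oblivious case and named the maintenance of version labels as the obstacle to full persistence. Zhan et al. [20] implement copy-on-write clones of $B^\varepsilon$-trees in a file system.

### 1.4 Contribution

**Theorem 1.** *For every $0<\varepsilon<1$ and $M\ge2B$ there is a deterministic fully-persistent search tree over any totally ordered set, using space linear in the number of updates, that supports*

- *Insert and Delete in amortized $O\big(\frac{1}{\varepsilon B^{1-\varepsilon}}\log_B N_v\big)$ I/Os,*
- *Search in amortized $O\big(\frac1\varepsilon\log_B N_v\big)$ I/Os,*
- *Range in amortized $O\big(\frac1\varepsilon\log_B N_v+K/B\big)$ I/Os, and*
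- *Checkout in worst-case $O(1)$ I/Os.*

*Here $v$ is the version accessed and $K$ is the number of values reported. The query bounds hold in the worst case if $B^\varepsilon=\Omega((\log\log N)^4)$ or $M=\Omega(\frac1\varepsilon B\log_BN)$.*

Theorem 1 of [10] is the case in which Checkout is never called. Even with a Checkout before every update, an update costs only $O\big(1+\frac{1}{\varepsilon B^{1-\varepsilon}}\log_BN_v\big)$ I/Os.

The cost of switching can also be buffered. A *branch* is a named set that can be updated in place, queried, or cloned into a new branch.

**Theorem 2.** *For every $0<\varepsilon<1$ and $M\ge 2B$, a collection of $V$ branches supports arbitrarily interleaved updates and queries within the amortized bounds of Theorem 1, with $N_v+V$ in place of $N_v$ and no charge for switching. Cloning costs the same as Search. The space is linear in the number of updates and branches.*

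**Theorem 3.** *If $B^\varepsilon\ge\log_2^3N$, every update may name an arbitrary version as its parent, with no Checkout. The amortized bounds of Theorem 1 then hold with $N$ in place of $N_v$, in linear space.*

**Outline of Data Structure.** Path copying [18] makes a buffered tree fully persistent, but multiplies the space by more than the height of the tree. We therefore use it only for a small fraction of the updates, the most recent ones. All older updates are kept in a compact *archive* of rectangles over the Euler tour of the version tree.

The archive must be rebuilt so often that we cannot afford to sort it, or even to relabel its versions. The main step is a rebuild that only scans the old data. It reuses the old rectangles as presorted input, and it compares versions through labels that never change.

The rectangles, their size, and the idea of never merging internal nodes come from [9, 10]. Linearizing the version tree is from [14]. Splitting it to obtain bounds in terms of $N_v$ follows [9] and global rebuilding [17]. We also use memoization under persistence, as in Okasaki [16], and a charging argument familiar from level ancestors [6].

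## 2 The Buffered Fully-Persistent Data Structure

We first handle batches of updates to sets of roughly equal size. Such sets are called *states*, and they form a tree under two operations.

- **Derive$(u,\beta)$** creates a child of state $u$ by applying a sequence $\beta$ of at most $2B$ updates.
- **Scan$(u,x)$** lists the values of $u$ from $x$ upwards, until the caller stops it.

For a root set of size $n$, define

$$\Delta=\lceil B^{\varepsilon/4}\rceil,\quad F=\lceil B/\Delta^2\rceil,\quad H=1+\lceil\log_\Delta(n+B)\rceil,\quad R=4HB,\quad \Gamma=H\Delta^2,$$

and $t=t(n)=1+\lfloor n/(32B)\rfloor$. Then $2\le\Delta\le B$, $F\le B$, $\Delta F\le2B$, $\Delta^4=O(B^\varepsilon)$, $\Gamma=O(R)$ and $H=O(\frac1\varepsilon\log_Bn)$. Note that $O(R)$ records can be scanned in $O(H)$ I/Os, and that $O(R)$ *bits* fit in internal memory.

**Lemma 4.** *Given a sorted root set of size $n$, there is a structure, called a* group, *that supports up to $2t$ Derives and any number of Scans in $O(tB)$ words. A Scan listing $k$ values is charged $O(H+k/B)$ I/Os. All remaining work over the life of the group totals $O(tHB^\varepsilon)$ I/Os.*

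Sections 2.1–2.4 prove the lemma, and Section 2.5 derives Theorem 1 from it.

A group receives at most $4tB\le n/8+4B$ updates. Each update is identified by the number of its state and its position in the batch. Identifiers thus increase along every root path.

If $n<128R$, the group has $O(H)$ states and $O(R)$ updates. We keep the updates in one list sorted by value and identifier, and Derive merges into this list. Scan marks the ancestors of $u$ in a bit vector by following parent pointers, and then merges their updates with the root set. Both operations take $O(H)$ I/Os.

From now on let $n\ge128R$. Then there are at most $n/4$ updates, $2t\le n/B$, and every state has at least $96R$ values.

### 2.1 Buffer Trees

A *buffer tree* has all leaves at the same depth and internal degrees between $\Delta$ and $2\Delta$, except that the root may have degree as low as two. A leaf is *live* or *retired*. The live leaves have intervals that partition the value axis from left to right. For each child, a node stores the left end of the intervals below that child, or a flag if there are none. Each internal node buffers at most $2\Delta F$ records with values in its range.

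Our trees have at most $n$ leaves, and hence at most $H$ internal levels. So at most $2\Delta FH\le R$ records are *pending* for any leaf, and they can be collected, unsorted, in $O(H)$ I/Os.

**Pushing.** To push at most $F$ records, add them to the root. While the node just reached holds more than $2\Delta F$ records, move $F$ records belonging to a single child down to that child. This follows one path, takes $O(H)$ I/Os, and *delivers* $F$ records to at most one leaf. A batch of at most $2B$ records needs at most $2\Delta^2$ pushes, which deliver at most $3B\le R$ records in total.

**Renewing.** We will ensure that every live interval contains between $13R$ and $59R$ values of the set $Z$ under consideration. In particular there are at least two live leaves. To *renew* a live leaf $\ell$:

1. Take a neighboring live leaf $\ell'$, and remove the pending records of both from the buffers.
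2. The two intervals contain between $26R$ and $118R$ values of $Z$. Cut these into at most four parts of $24R$ to $48R$ values.
3. Retire $\ell'$, and replace $\ell$ by one new leaf per part.

Overfull nodes are split as in a B-tree, and their buffers are divided. Nodes are never merged, so no buffer overflows. Given the values, a renewal takes $O(H)$ I/Os and changes $O(H)$ nodes on $O(1)$ root paths.

### 2.2 Partitioning the Plane into Rectangles

Divide the Derives into *generations* of $G=\lceil n/(\Gamma B)\rceil$ consecutive operations. At most $2t/G\le\Gamma$ generations are completed. The root and the states of completed generations are *archived*. The other states are *recent*.

Consider the Euler tour of the archived states, with children visited in order of creation. It has *steps* $1,\dots,m$, where $m=O(n/B)$. Step $\tau$ leads from state $u_{\tau-1}$ to state $u_\tau$. We call the set of $u_\tau$ the set at *time* $\tau$ and write it $Z_\tau$. Every archived state stores a time at which it is visited.

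Each update of a value $x$ on the edge traversed in step $\tau$ gives a *point* $(x,\tau)$. There are at most $n/2$ points, and at most $2B$ per step. The sets $Z_{\tau-1}$ and $Z_\tau$ can differ only in the values of the points of step $\tau$.

The archive consists of at most $3n/R$ rectangles $I\times(s,e]$. For each step, the intervals $I$ of the rectangles containing that step partition the value axis. Every rectangle satisfies:

- **(A1)** It contains at most $8R$ points.
- **(A2)** $16R\le|Z_\tau\cap I|\le56R$ for all $s\le\tau\le e$.

For each time $\tau$ we store a pointer to a buffer tree $P_\tau$ with empty buffers, whose live leaves are rectangles with $s\le\tau\le e$. For $\tau<m$ these are the rectangles containing step $\tau+1$. The trees share nodes. The initial archive has $m=0$. It is built in $O(n/B)$ I/Os by cutting the root set into parts of $24R$ to $48R$ values.

**Permanent Labels.** Step numbers change when a generation is added, but the relative order of existing steps does not. Give a step the label $(g,p)$ if it is the $p$-th among the steps on edges of generation $g$. Let $\pi_g(\tau)$ be the number of generation-$g$ steps among steps $1,\dots,\tau$. Then

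$$\text{step }(g,p)\text{ has occurred by time }\tau\iff p\le\pi_g(\tau).$$

A point stores its update, the update's identifier, the direction of its step, and the labels of both steps of its edge. An edge is on the root path of $u_\tau$ exactly when its downward step has occurred by time $\tau$ and its upward step has not.

We store the vector $\pi(\tau)$, of $\Gamma$ counters, for every $H$-th time. This takes $O(n)$ words. Any $\pi(\tau)$ is obtained in $O(H)$ I/Os by copying a stored vector and making fewer than $H$ increments.

**Double Lists.** The vector $\pi(\tau)$ may not fit in internal memory. We therefore store each set of $O(R)$ points twice:

- The *value list* is sorted by value, identifier and direction.
- The *label list* is sorted by the label of the point's step and then by identifier. Each entry also holds the position of the point in the value list.

**Lemma 5.** *The following take $O(H)$ I/Os on double lists of $O(R)$ points: (i) extracting the double list of the points that pass a test depending only on the point, $O(1)$ given values, and the counters of the point's generation in $O(1)$ vectors $\pi(\tau)$; (ii) forming the union of two disjoint double lists.*

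*Proof.* For (i), scan the label list alongside the vectors, which is possible because it is ordered by generation. Mark the positions of the passing points in a bit vector in internal memory. Filter both lists, and replace each stored position by its rank among the marked bits.

For (ii), merge the value lists, and record in a bit vector which input each entry came from. This vector determines all new positions. Rewrite them while merging the label lists. ∎

**Reading a Rectangle.** Let $a$ be the shallowest state among $u_s,\dots,u_e$. A rectangle stores its points as a double list. It also stores a *base list*, the sorted values of $a$ in $I$.

Let $s\le\tau\le e$. Between times $s$ and $e$ the tour stays in the subtree of $a$ and traverses every edge between $a$ and $u_\tau$. Hence the points of the rectangle whose edges are on the root path of $u_\tau$ give exactly the updates in $I$ between $a$ and $u_\tau$, some possibly twice.

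Extract these points by Lemma 5 and merge them with the base list, letting the last update of each value decide. This gives $Z_\tau\cap I$ in sorted order in $O(H)$ I/Os.

### 2.3 Handling Queries and Updates

Each recent state has its own buffer tree, obtained from that of its parent by path copying. The tree of an archived state $u_\tau$ is $P_\tau$.

A live leaf has a *start list* and a *log*. For a leaf created by a renewal, the start list is stored explicitly. For a leaf inherited from $P_\tau$, it is obtained by reading the rectangle at time $\tau$; each recent state remembers this $\tau$. The log holds the updates delivered to the leaf, sorted by value and identifier.

**Deriving a State.** Push the batch, merging delivered updates into copies of the logs. Then renew each leaf whose log has at least $R$ updates. The values needed for a renewal are found by reading the two leaves, as described below, and they become the new start lists.

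Logs have fewer than $R$ updates between Derives and fewer than $2R$ during one. With the pending updates, a leaf thus has at most $3R$ updates since its start list. By (A2) and the sizes chosen in renewals, every live interval contains between $13R$ and $59R$ values, as required. Along a root path there are at most $n/(4R)$ renewals, so a tree has at most $4n/R\le n$ leaves.

A Derive makes $O(\Delta^2)$ pushes and renewals. It therefore takes $O(\Gamma)$ I/Os and $O(\Gamma B)$ new words.

The last Derive of a generation builds no tree. It only records its batch and triggers the rebuild of Section 2.4. Until that rebuild ends, we scan this state by scanning its parent and applying the batch in internal memory. Thus fewer than $n/(\Gamma B)$ trees are built per generation, and together they take $O(n)$ words. They are discarded after the rebuild.

**Reading a Leaf.** Let $U$ consist of the log and the pending updates of a leaf. We need $U$ in sorted order, to merge it with the start list. Sorting it from scratch could take $\Theta(H\log H)$ I/Os, so we share this work between states.

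Let $Q=\lceil R/\log_2H\rceil$. Then $2Q$ records can be sorted in $O(H)$ I/Os, which settles the case $|U|<2Q$. Otherwise:

1. Let $i=Q(\lfloor|U|/Q\rfloor-1)$, and select the update $f$ of $U$ with the $i$-th smallest identifier.
2. Look up $f$ in a table indexed by the updates of the current generation. Its entry is the sorted list of the $i$ oldest updates of $U$. Create the entry if it is missing.
3. Sort the remaining fewer than $2Q$ updates, and merge them with the entry.

To see that an entry depends only on $f$, consider the leaf containing the value of $f$ when $f$ is pushed. Define the *history* of $f$ as the updates of that leaf, since its start list, that lie on the root path up to and including $f$. A renewal absorbs all logged and pending updates of its two leaves. So whenever $f\in U$, the leaf has not been renewed since $f$ was pushed, and the updates of $U$ up to $f$ are exactly the history of $f$.

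Charge a new entry to the updates of ranks $i+1,\dots,i+Q$ in $U$. An update whose history has length $r$ can be charged only by the update of rank $Q\lfloor(r-1)/Q\rfloor$ in that history. So it is charged at most once, regardless of how the states branch.

An entry takes $O(H\log H)$ I/Os and $O(R)$ words. Each update therefore pays $O(\log^2H/B)$ I/Os and $O(\log H)$ words. This sums to $O(tH)$ I/Os over the life of the group. A generation has $O(n/\Gamma)$ updates in its trees, so its table takes $O(n)$ words. Apart from creating entries, reading a leaf takes $O(H)$ I/Os.

**Scanning.** A Scan searches for and reads consecutive live leaves, or consecutive rectangles if the state is archived. Each costs $O(H)$ I/Os and contains at least $13R$ values. Listing $k$ values thus takes $O(H+k/B)$ I/Os.

Only $2\Delta FH=O(R/\Delta)$ updates are pending for a leaf. If $\Delta=\Omega(\log H)$ or $M=\Omega(R)$, they can be sorted in $O(H)$ I/Os and merged with the log. The table is then unnecessary, and the Scan bound holds in the worst case.

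### 2.4 Rebuilding the Archive

When a generation is completed, we build a new archive in $O(n\Delta^2/B)$ I/Os. The old archive and the recent trees stay available for Scans until we finish.

Call a step or point *new* if it belongs to the generation just completed, and *old* otherwise. The old steps, in order, form the previous tour. Spending $O(1)$ I/Os per step, we compute:

- the new tour, the labels of the new steps, and the stored vectors $\pi(\tau)$;
- tables giving the old and new numbers of the steps of each edge;
- a static B-tree for range minima over the depths of the states $u_\tau$.

From here on, steps are numbered in the new tour. If an old rectangle contains the old step $\tau$, then its bounds (A2) apply to $Z_{\tau-1}$.

**Checkpoints.** We first locate the old points approximately in the new tour.

**Lemma 6.** *For each old rectangle containing a step, we can find in $O(\Gamma)$ I/Os at most 33 of its steps, called* checkpoints, *with the following properties. Its last step is a checkpoint. It has at most $R$ points up to the first checkpoint, and at most $R$ points in $(c,c']$ for consecutive checkpoints $c,c'$.*

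*Proof.* Let $q=\lceil R/(4\Gamma)\rceil$ and $j=\lceil R/(4q)\rceil$. Sample every $q$-th entry of the label list. By (A1) there are at most $8R/q\le32\Gamma$ samples. Look up the step number of each. The checkpoints are the last step of the rectangle and the steps of every $j$-th sample in step order. There are at most 32 of the latter, and we find them by selection.

Consider the steps strictly between two consecutive checkpoints, or strictly before the first. They contain at most $j-1$ samples. Their points form at most $\Gamma$ contiguous runs of the label list, one per generation. A run with $i$ samples has at most $iq+q-1$ entries. So these steps have at most $(j-1)q+\Gamma(q-1)<R/2$ points. The checkpoint itself adds at most $2B\le R/2$. ∎

We attach each checkpoint to a list stored with its step.

**The Sweep.** We process the steps in order. The *open* rectangles are the live leaves of a single buffer tree. At time $0$ they cut the root set into parts of $24R$ to $48R$ values.

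New points travel through the buffers and are appended to an unsorted list when delivered. Old points bypass the buffers. An open rectangle with interval $I$ keeps its old points in a double list and records the time $\tau_0$ of its last *synchronization*, initially its opening time. Synchronizing it at time $\tau$ adds all old points in $I\times(\tau_0,\tau]$.

Step $\tau$ is processed as follows.

1. If the step is new, push its points. If it is old, then for each old rectangle $\sigma$ with checkpoint $\tau$, synchronize every open rectangle whose interval meets that of $\sigma$.
2. While some open rectangle stores at least $R$ points, renew it with respect to $Z_\tau$, using a Scan of $u_\tau$. The two rectangles involved are closed with $e=\tau$. Their replacements open with $s=\tau$.

To close a rectangle, synchronize it and collect its pending points. Sort its new points into a double list, and unite this with the list of old points. Find its shallowest state by a range minimum query, and obtain the base list by a Scan. After the last step, close all remaining rectangles.

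We repeat every renewal, with path copying, on a second copy of the tree that has no buffers. The root of this copy after step $\tau$ is $P_\tau$.

**Lemma 7.** *Suppose (A2) holds for the new rectangles up to time $\tau-1$. Let $\rho$ be open at the start of step $\tau$, with interval $I$ and last synchronization at $\tau_0$. Then $I\times(\tau_0,\tau]$ contains at most $5R$ old points, and $\rho$ can be synchronized at time $\tau$ in $O(H)$ I/Os.*

*Proof.* Let $\tau_1$ be the last old step that is at most $\tau$. If there is none, or if $\tau_1\le\tau_0$, there is nothing to do.

Let $\sigma$ be an old rectangle with a point in $I\times(\tau_0,\tau]$. It has no checkpoint strictly between $\tau_0$ and $\tau$, since $\rho$ would have been synchronized there. By Lemma 6, $\sigma$ has at most $R$ points in steps $(\tau_0,\tau]$. Moreover, its last step is a checkpoint and hence is at least $\tau$. So $\sigma$ contains step $\tau_1$.

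The interval $I$ contains at most $56R$ values of $Z_{\tau_1-1}$. The old rectangles containing step $\tau_1$ have disjoint intervals, each with at least $16R$ of these values. At most three of them lie inside $I$, and at most two others meet it.

We find these five rectangles in the old search tree for step $\tau_1$. We then extract and unite the required points by Lemma 5, using $\pi(\tau_0)$ and $\pi(\tau)$. ∎

**The Invariants.** We prove (A1) and (A2) by induction on $\tau$. A rectangle that is open at the start of step $\tau$ has, up to and including that step,

- fewer than $R$ stored points,
- at most $R$ points pending from earlier steps,
- at most $2B\le R$ new points from step $\tau$, and
- at most $5R$ unsynchronized old points, by Lemma 7.

That is at most $8R$ points. The rectangle opened with $24R$ to $48R$ values, so it has $16R$ to $56R$ values at time $\tau$. In particular, the renewals at time $\tau$ are legal, and the rectangles they open also satisfy (A1) and (A2).

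Each renewal closes a rectangle with at least $R$ points, so there are at most $n/(2R)$ renewals. The number of rectangles is at most $n/(24R)+4\cdot n/(2R)\le3n/R$.

**Cost and Space Usage.** The counting in Lemma 7 also works with old and open rectangles exchanged. So each checkpoint causes at most five synchronizations.

There are thus $O(n/R)$ synchronizations, renewals and closings. Excluding the sorting of new points, each takes $O(H)$ I/Os, for a total of $O(n/B)$. Sorting the new points takes $O(n/R+G\log H)$ I/Os, and pushing them takes $O(G\Gamma)$. Finding the checkpoints takes $O(\Gamma n/R)$. All these terms are $O(n\Delta^2/B)$.

There are at most $\Gamma$ rebuilds, so together they take $O(nH\Delta^4/B)=O(tHB^\varepsilon)$ I/Os. This dominates the $O(t\Gamma)$ I/Os of Section 2.3.

Each rectangle and each copied path takes $O(R)$ words, so an archive takes $O(n)$ words. At most two archives exist at once. This proves Lemma 4.

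### 2.5 Global Rebuilding in a Version Tree

Two restrictions remain: a group has limited capacity, and updates arrive one at a time. We remove both with the same device.

A *container* of capacity $k$ stores a rooted tree. It starts with a copy of a tree with at most $k$ edges, called its *seed*. It then accepts $k$ new nodes, for which it is the permanent *home*, and is *frozen*. The root of the whole structure has the first container as its home.

On freezing, cut the Euler tour of the container into $O(1)$ stretches. The nodes visited in a stretch form a subtree, called a *piece*. For each piece, create a container seeded with it, called its *heir*. For each node, record one piece containing it and its position in that piece. If the frozen container was itself the heir of a piece, give that piece a fresh heir with the same seed.

To add a child to a node, use the node's home if it is not frozen. Otherwise use the node's copy in the present heir of its piece. Finding this place takes $O(1)$ I/Os. Queries on a node go to its home.

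**Groups.** Use groups as containers, with capacity $t(n)$. The tour has at most $4t$ steps, and we cut it into at most 16 stretches of at most $\lceil t/4\rceil$ steps. To create an heir, Scan the top state of the piece to obtain its root set. Then replay the batches of the piece by Derives.

The size $n'$ of any state in the group differs from $n$ by at most $n/8+4B$. Hence $n'+B=\Theta(n+B)$, and the parameters $t$ and $H$ change by at most constant factors.

The seeds fit. If $t\le4$, a piece has at most one edge. Otherwise $n\ge128B$ and $n'\ge n/2$, so $t(n')>(t-1)/2\ge t/4$.

A freeze creates at most 17 groups. Charge their whole lifetime cost and space, given by Lemma 4, to the $t$ Derives that filled the frozen group. The first group has $n=0$ and costs $O(H)$ I/Os per Derive.

We can now perform any number of Derives. On a state of size $n'$, a Derive takes amortized $O(\frac1\varepsilon B^\varepsilon\log_Bn')$ I/Os and $O(B)$ words. A Scan takes amortized $O(\frac1\varepsilon\log_Bn'+k/B)$ I/Os.

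**Clusters.** The versions themselves are stored in containers of capacity $B$, called *clusters*. Each edge of a cluster carries one update. A cluster also points to a state, its *anchor*, that equals the set at its root. It occupies $O(1)$ blocks.

On freezing, cut the tour into at most four stretches of at most $B$ steps. The anchor of each piece is obtained by one Derive from the old anchor. The batch consists of the at most $2B$ updates on the path to the top of the piece.

Internal memory holds the cluster to which children of the current version are added. It also holds the last block of an array that maps version identifiers to their homes and positions. Checkout writes back one cluster and loads another, in worst-case $O(1)$ I/Os.

Every version in a cluster differs from the anchor in at most $2B$ values. The at most four Derives of a freeze are charged to the $B$ updates that filled the cluster. An update therefore takes amortized $O\big(\frac1{\varepsilon B^{1-\varepsilon}}\log_BN_v\big)$ I/Os and $O(1)$ words.

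A query on $v$ loads the home of $v$ and finds, in internal memory, the at most $2B$ updates between the anchor and $v$. It merges them with a Scan of the anchor. It needs at most $K+2B+1$ values from the Scan, which gives the query bounds. The worst-case bounds follow from the end of Section 2.3. This proves Theorem 1.

## 3 Updates Without Checkouts

### 3.1 Interleaved Branches

For each branch we store a version in the structure of Theorem 1 and the time of the branch's last *release*. An update to branch $b$ is not applied at once. Instead we insert the record $(b,\text{time},\text{update})$ into a second instance $W$ of Theorem 1, ordered lexicographically.

To release $b$, find its records since its last release by one Range query on $W$. Then check out the version of $b$ and apply the updates in order. A query or clone on $b$ begins with a release.

Whenever $W$ holds $VB$ records, we release all branches and restart $W$ empty. Thus $W$ has at most $VB$ records, and its operations obey the bounds of Theorem 1 with $V$ in place of $N_v$. The $V$ releases at a restart are charged to the $VB$ records. Each update is applied to the main structure once, to the set it was issued on. This proves Theorem 2.

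**The Dependence on $V$.** Iacono and Pătraşcu [15] prove the following for every constant $\delta>0$. Consider membership for $n$ keys from $[2n]$, with cells of $O(B\log n)$ bits, $B\ge\log_2n$, and at most $n^{1-\delta}$ bits of internal memory. If the amortized update cost is $t_u\le1-\delta$, then the query cost is $\Omega(\log n/\log(Bt_u))$.

Prepare $V=2n$ empty branches in advance, and represent key $i$ by inserting a fixed value into branch $i$. Every set then has size at most one. So in this parameter range, a structure whose query bounds are not amortized cannot have both free switching between branches and buffered bounds that depend only on $N_v$.

### 3.2 Arbitrary Parents

Let $B^\varepsilon\ge\log_2^3N$ and $D=\lceil B^{\varepsilon/3}\rceil$. We apply the logarithmic method [7] to the version identifiers. The newest versions, fewer than $B$, stay in internal memory. Write the number of complete blocks of older versions in base $D$. A digit $d$ in position $j$ corresponds to an *epoch* of $dD^jB$ consecutive versions, with higher positions older. There are $h=O(\frac1\varepsilon\log_BN)$ epochs.

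**Building an Epoch.** The versions of an epoch induce a forest, which we join under a virtual root. Compute its Euler tour by pointer doubling, using $O(\log N)$ sorts. Scan the tour with a stack. For each stretch of $B$ steps, write a *page* containing the versions visited and the $3B$ nearest ancestors, within the epoch, of the first one.

If $v$ is visited in a stretch, the page contains its $2B$ nearest ancestors within the epoch. Indeed, the path from $v$ to its lowest common ancestor with the first version is visited, and that ancestor is at most $B$ levels above the first version.

For each version, record a page, its depth within the epoch, and the parent of the root of its tree. An epoch takes linear space and $O(\log^2N/B)$ I/Os per version to build.

Position $j$ is rebuilt at most once per $D^jB$ updates and has fewer than $D^{j+1}B$ versions. The amortized cost per update is therefore $O(hD\log^2N/B)=O(h/B^{1-\varepsilon})$.

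A root path meets each epoch in one contiguous section. So the depth of any version, and its $2B$ nearest ancestors with their updates, can be found in $O(h)$ I/Os.

**Queries.** Let $v$ have depth $d$, and let $w$ be its ancestor at depth $B\cdot\max\{0,\lfloor d/B\rfloor-1\}$. An array records which versions have been copied into a structure from Theorem 1. Initially only the root has been copied.

If $w$ has not been copied, walk up in jumps of $B$ to the first copied version. Then walk back down, using one Checkout and $B$ updates per jump, and record each version reached by a jump. Answer the query from the copy of $w$ and the fewer than $2B$ updates between $w$ and $v$.

Charge each newly recorded version to the next $B$ versions on the path to $v$. Recorded versions have depths divisible by $B$, so no version is charged twice. The total number of jumps is thus at most a $1/B$ fraction of the number of updates, and each costs amortized $O(hB^\varepsilon)$ I/Os and $O(B)$ words. This proves Theorem 3.

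## 4 Discussion and Open Problems

Theorem 1 shows that, in the amortized setting, full persistence adds only $O(1)$ I/Os per change of version to the cost of a $B^\varepsilon$-tree.

Our update bounds are amortized, so the worst-case theorems of [10] for partial persistence are not subsumed. We do not know whether fully-persistent updates can be deamortized in linear space. The question from [10] of optimal worst-case bounds for all $\varepsilon$ with $M=2B$ also remains open. Finally, we do not know whether the condition on $B^\varepsilon$ in Theorem 3 is necessary.
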